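\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ol}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Convex curvature flow in hyperbolic space]
{Convergence and non-convergence of the curvature flow of complete convex hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
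We solve the modified general curvature flow in $\HH^{n+1}$ for arbitrary convex initial data with a smooth asymptotic boundary. For a class of curvature functions containing Gauss curvature and all quotients $(H_n/H_l)^{1/(n-l)}$, every solution converges to the same limit. For general curvature functions convergence is false: for every $n\ge3$ we construct a solution that rotates rigidly forever.
\end{abstract}

\maketitle

\section{Introduction}

The modified general curvature flow (MGCF) of Xiao \cite{X1} moves a complete convex hypersurface $\Sigma(t)\subset\HH^{n+1}$, $n\geq2$, by
\[
\dot X=(f(\ka[\Sigma(t)])-\sigma)\nu_H,
\]
while its asymptotic boundary $\Gamma$ stays fixed. Here $\sigma\in(0,1)$, $\nu_H$ is the unit normal pointing to the convex side, and $\ka$ is the vector of hyperbolic principal curvatures. We work in the half-space $\{x_{n+1}>0\}$ with metric $x_{n+1}^{-2}\sum dx_i^2$.

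Let $K$ be the positive cone of $\R^n$. Throughout, $f\in C^\infty(K)\cap C(\ol K)$ is symmetric and satisfies
\begin{gather}
f_i>0\ \text{in }K,\qquad f\text{ is concave},\qquad f=0\ \text{on }\partial K,\label{f1}\\
f\text{ is homogeneous of degree one},\qquad f(1,\dots,1)=1.\label{f2}
\end{gather}
The basic examples are $(H_n/H_l)^{1/(n-l)}$, $0\le l<n$, with $H_l$ the normalized elementary symmetric polynomials.

Let $\Gamma=\partial\Omega$, where $\Omega\subset\R^n$ is a bounded smooth domain, and put $d=\operatorname{dist}(\cdot,\partial\Omega)$. Complete locally strictly convex hypersurfaces with compact asymptotic boundary are vertical graphs on which $u^2+|x|^2$ is convex \cite{GSS}. Our initial data will be all of
\[
\cC=\{u\in C(\ol\Omega):\ u>0\text{ in }\Omega,\ u=0\text{ on }\partial\Omega,\ u^2+|x|^2\text{ locally convex in }\Omega\}.
\]
Corners and totally geodesic pieces are allowed. With $w=\sqrt{1+|Du|^2}$ the flow becomes
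\begin{equation}\label{flow}
\left\{\begin{aligned}
&u_t=uw(f(\ka)-\sigma)&&\text{in }\Omega\times(0,\infty),\\
&u=u_0&&\text{on }\Omega\times\{0\},\\
&u=0&&\text{on }\partial\Omega\times[0,\infty).
\end{aligned}\right.
\end{equation}
A solution is \emph{admissible} if it is continuous on $\ol\Omega\times[0,\infty)$, and smooth and positive with $\ka\in K$ in $\Omega\times(0,\infty)$. A \emph{stationary solution} is an admissible solution independent of $t$.

The main theorem of \cite{X1} gives long time existence when $u_0\in C^\infty(\Omega)\cap C^{1,1}(\ol\Omega)$ has a strictly convex graph with $f(\ka)>\sigma$, and when, for some $\epsilon_0>0$,
\begin{equation}\label{tech}
\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_n+R)\ge1+\epsilon_0\quad\text{uniformly near }(1,\dots,1).
\end{equation}
These solutions increase in $t$. They converge to the unique stationary solution if
\begin{equation}\label{GS}
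\sum f_i>\sum\lambda_i^2f_i\quad\text{in }K\cap\{f<1\}.
\end{equation}
The sequel \cite{X2} treats decreasing solutions over mean convex domains, and \cite{LX} treats mean curvature. For the stationary problem, \eqref{GS} is the uniqueness condition of Guan and Spruck \cite{GS}. Guan, Spruck and Xiao \cite{GSX} removed \eqref{tech} from the stationary existence theorem, and proved uniqueness over mean convex or strictly star-shaped domains.

We first remove \eqref{tech} and the smoothness, strict convexity and curvature conditions on $u_0$.

\begin{theorem}\label{T1}
For every $u_0\in\cC$, problem \eqref{flow} has an admissible solution.

{\rm(i)} If $u_0\ge cd$ for some $c>0$, then for every admissible solution and every $t_0>0$ there is $C$ with
\begin{equation}\label{est}
w+u|D^2u|\le C,\qquad C^{-1}\le\ka_i\le C\qquad\text{in }\Omega\times[t_0,\infty).
\end{equation}

{\rm(ii)} If $cd\le u_0\le d/c$, the solution is unique. If moreover $u_0\in C^2(\Omega)$ has bounded principal curvatures, the upper bounds in \eqref{est} hold in $\Omega\times(0,\infty)$.
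\end{theorem}

The bound $u_0\ge cd$ is also used in the boundary estimate of \cite[\S7]{X1}. Our solutions need not be monotone in $t$, so convergence is a separate question. Call $W$ a \emph{weight} if
\[
W(s)=\int_{[0,1/2]}\frac{s}{s+b(s-1)^2}\,dm(b)
\]
for some probability measure $m$.

\begin{theorem}\label{T2}
Suppose that, for some weight $W$,
\begin{equation}\label{W}
\sum f_i(\lambda)(1-\lambda_i^2)W(\lambda_i)\ge0\quad\text{on }\{f=\sigma\}.
\end{equation}
Then there is exactly one stationary solution $\tilde u$. Every admissible solution converges to it, uniformly on $\ol\Omega$ and in $C^\infty_{\rm loc}(\Omega)$. If $u_0\ge cd$, then $\sup_\Omega|\log(u/\tilde u)|$ tends to zero exponentially.
\end{theorem}

Condition \eqref{GS} implies \eqref{W} with $W\equiv1$. Among the quotients, \eqref{GS} holds for $l\geq n-2$ \cite{GS}. It fails when $k=n-l\ge3$: at the point of $\{f=\sigma\}$ with $k-1$ entries $\epsilon$ and the others equal, $\sum f_i$ has order $\epsilon^{-1}$ and $\sum\lambda_i^2f_i$ has order $\epsilon^{1-k}$. Condition \eqref{W} covers every $l$.

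\begin{corollary}\label{C}
The conclusions of Theorem \ref{T2} hold for all $\sigma\in(0,1)$ and all $\Omega$ if $\log f(e^{z_1},\dots,e^{z_n})$ is concave in $z$. In particular they hold for $f=(H_n/H_l)^{1/(n-l)}$, $0\le l<n$.
\end{corollary}

One would like to drop \eqref{W} altogether, allowing the limit to depend on $u_0$. Our main result is that this is impossible.

\begin{theorem}\label{T3}
Let $n\ge4$ and $0<\sigma<1$, or $n=3$ and $0<\sigma<2\sqrt2/3$. There are a function $f$ satisfying \eqref{f1}, \eqref{f2} and \eqref{tech}, a bounded smooth domain $\Omega$, and an admissible solution of \eqref{flow} that is periodic in $t$ and not stationary. It moves by a one-parameter group of rotations of $\HH^{n+1}$, and satisfies $cd\le u\le d/c$ and \eqref{est} for all $t$.
\end{theorem}

We do not decide whether convergence can fail for $n=2$, or for $n=3$ and $\sigma\ge2\sqrt2/3$. Nor do we claim that \eqref{W} is necessary, or that the solution of \eqref{flow} is unique outside case (ii).

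Section \ref{S2} collects formulas. Sections \ref{S3}--\ref{S5} prove Theorem \ref{T1} by interior estimates. Section \ref{S6} proves Theorem \ref{T2}; the key point is that $W$, evaluated at the curvature of the largest inscribed ball, is a supersolution of the linearized equation. In Section \ref{S7} we find an unstable stationary solution over a cylindrical shell. In Section \ref{S8} we twist the shell helically, perturb $f$ to create an imaginary eigenvalue, and bend the shell into a ring. A Hopf bifurcation then gives Theorem \ref{T3}.

\section{Formulas and evolution equations}\label{S2}

For a vertical graph,
\begin{equation}\label{graph}
w\ka_i\ \text{ are the eigenvalues of }\ I+\tfrac12D^2(u^2)\ \text{ relative to }\ I+Du\otimes Du.
\end{equation}
We extend $u\in\cC$ by zero. Then $u^2+|x|^2$ is convex on $\R^n$, since $|x|^2$ supports it from below at points outside $\Omega$.

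We also view $\HH^{n+1}$ as the hyperboloid $\ip XX=-1$ in Minkowski space, and put $N=-\nu_H$. In an orthonormal frame,
\[
\na_iN=h_{ij}e_j,\qquad\na_{ij}X=\delta_{ij}X-h_{ij}N.
\]
There is a null vector $\mathbf a$ with $\ip X{\mathbf a}=1/u$ and $\ip N{\mathbf a}=1/(uw)$. The function
\[
\eta_{z,R}=\frac{R^2-|x-z|^2-x_{n+1}^2}{2Rx_{n+1}}
\]
equals $\ip X{\mathbf b}$ for a unit spacelike $\mathbf b$. On $\HH^{n+1}$ its gradient has length $\sqrt{1+\eta^2}$, and its Hessian is $\eta$ times the metric.

We compute in principal frames and write
\[
F=f(\ka),\qquad\cT=\sum f_i\ge1,\qquad\cQ=\sum f_i\ka_i^2,\qquad\cP=\partial_t-F^{ij}\na_{ij}.
\]
Under a normal variation $\phi\nu_H$, the variations of the shape operator and of $F$ are
\[
S[\phi]=\na^2\phi+\phi(h^2-I),\qquad L\phi=F^{ij}\na_{ij}\phi+(\cQ-\cT)\phi.
\]
Along the flow, $N_t=\na F+(\sigma-F)X$ and $h_t=S[F-\sigma]$. The Codazzi equations and the identity $h_{ii11}-h_{11ii}=(\ka_i\ka_1-1)(\ka_i-\ka_1)$ give
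\begin{gather}
\cP X=\sigma N-\cT X,\quad\cP N=(\sigma-2F)X+\cQ N,\quad\cP F=(F-\sigma)(\cQ-\cT),\label{evo}\\
\cP h_{11}=F^{ij,rs}h_{ij1}h_{rs1}+(\cQ+\cT)\ka_1-\sigma\ka_1^2+\sigma-2F.\label{evoh}
\end{gather}

\begin{lemma}\label{top}
If a smooth function $k$ satisfies $k\ge\ka_{\max}$ in a backward space-time neighborhood of a point, with equality at the point, then there
\[
\cP k\le(\cQ+\cT)k-\sigma k^2+\sigma-2F-\frac2k\sum_{\ka_i<k}f_ik_i^2.
\]
\end{lemma}

\begin{proof}
Let $\ka_1=k$; the sums below are over $\ka_i<k$. Extend $e_1$ to a unit field $V$ with $\na_1V=\sum h_{11i}e_i/(k-\ka_i)$ and $\na_jV=0$ for $j>1$ at the point. Since $k-h(V,V)$ has a minimum, $k_i=h_{11i}$ and
\[
\cP k\le\cP h_{11}-2f_1\sum\frac{k_i^2}{k-\ka_i}.
\]
Now use \eqref{evoh}, $k-\ka_i\le k$, and the Andrews--Gerhardt inequality \cite{A,G}
\[
F^{ij,rs}h_{ij1}h_{rs1}\le-2\sum\frac{f_i-f_1}{k-\ka_i}h_{11i}^2.\qedhere
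\]
\end{proof}

\section{Gradient estimates}\label{S3}

As in \cite{GS,LX}, the barriers are equidistant spheres, but we let them move. The relevant equation is
\begin{equation}\label{ode}
s'=\sigma\sqrt{1+s^2}-s.
\end{equation}
Its solutions tend monotonically to $s_\sigma=\sigma/\sqrt{1-\sigma^2}$. The next lemma applies to admissible solutions, and also to positive spatially periodic solutions on $\R^n$ with $\ka\in K$.

\begin{lemma}\label{bar}
Let $s$ solve \eqref{ode} with $s(0)\ge0$, and let $\eta=\eta_{z,R}$.

{\rm(a)} If $\ol B_R(z)$ lies in the domain of $u$ and $\eta\le s(0)$ on $\Sigma(0)$, then $\eta\le s(t)$ on $\Sigma(t)$.

{\rm(b)} Fix $T$, and for small $\epsilon>0$ put $E=\epsilon e^{7t}x_{n+1}^{-2}$ and $Z_\epsilon(t)=\{E-\eta\le s(t)\}$. If this compact set lies strictly above $\Sigma(t)$ at $t=0$, it does so for $t\le T$.
\end{lemma}

\begin{proof}
Where $\eta\ge0$, \eqref{evo} gives $\cP\eta\le\sigma\sqrt{1+\eta^2}-\eta$. This proves (a).

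For (b) let $G=E-\eta$. For small $\epsilon$ its only critical value is negative. At a first contact, $G=s$ and $\ol\na G=|\ol\na G|N$, where $\ol\na$ is the ambient connection. There
\[
\ol\na^2G\le4E-\eta=s+3E,\qquad|\ol\na G|\ge\sqrt{1+\eta^2}-2E\ge\sqrt{1+s^2}-3E.
\]
As $G|_{\Sigma(t)}$ has a minimum, $\ka_i|\ol\na G|\le s+3E$ for each $i$, and so $F|\ol\na G|\le s+3E$. Along the flow $\partial_tG=7E+(\sigma-F)|\ol\na G|\ge s'+E$, a contradiction.
\end{proof}

Let $\Omega$ have interior and exterior tangent balls of radius $r_0$. Let $\underline s$ solve \eqref{ode} with $\underline s(0)=0$; if $u_0\le d/c$ we may take $\underline s(0)=c$ instead. If $u_0\ge cd$, let $\ol s$ solve \eqref{ode} with $\ol s(0)=1/c$.

\begin{lemma}\label{grad}
Let $u$ be an admissible solution.

{\rm(i)} On each compact subset of $\Omega$, $u$ has a positive lower bound independent of $t$. Also $\liminf_{t\to\infty}u\ge d/(1+2s_\sigma)$. If $u_0\ge cd$, then $u\ge d/(1+2\ol s)$.

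{\rm(ii)} At $(x,t)$, $t>0$, put $z=x+uDu$ and $v=uw$. Then $x\in B_v(z)\subset\Omega$ and
\begin{equation}\label{room}
d(z)\ge(1+2\vartheta)v,\qquad\vartheta=\frac{r_0(\sqrt{1+\underline s(t)^2}-1)}{\operatorname{diam}\Omega+2r_0}.
\end{equation}
In particular $uw\le d/\vartheta$.

{\rm(iii)} If $u_0\ge cd$, then $\underline s-Cd\le d/u\le\ol s+Cd$ for $t\ge1$ and $d\le r_0$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{bar}(a) with $R<d(z)$ and $s(0)$ large. At $x=z$ it gives $u\ge R/(1+2s)$. If $u_0\ge cd$, then $\eta\le d/u_0\le1/c$ initially, so we can take $s=\ol s$.

(ii) Convexity gives $u(y)^2+|y-z|^2\ge v^2$ for all $y\in\R^n$. Hence $B_v(z)\subset\Omega$, and the half-ball over it lies below $\Sigma(t)$. Let $B_{r_0}(z')$ be the exterior ball at a boundary point nearest to $z$. On and below $\Sigma(0)$ we have $-\eta_{z',r_0}\ge d/x_{n+1}\ge\underline s(0)$. Let $\epsilon\to0$ in Lemma \ref{bar}(b). It shows that the Euclidean ball with center $(z',r_0\underline s)$ and radius $r_0\sqrt{1+\underline s^2}$ meets $\HH^{n+1}$ only above $\Sigma(t)$. It is therefore disjoint from the ball of radius $v$ about $(z,0)$:
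\[
(d(z)+r_0)^2+r_0^2\underline s^2\ge\bigl(v+r_0\sqrt{1+\underline s^2}\bigr)^2.
\]
This implies \eqref{room}.

(iii) Write out $-\eta\ge\underline s$ and $\eta\le\ol s$ for the exterior and interior balls at the nearest boundary point, and use that $u$ and $d$ are comparable.
\end{proof}

\section{$C^2$ estimates}\label{S4}

The following estimate is of Pogorelov type. The test function adapts those of \cite{SUW,GSX}.

\begin{proposition}\label{C2}
Let $u$ be a smooth positive solution with $\ka\in K$ on $\ol B_R(z)\times[0,T]$, $T\le1$. Suppose $u\ge R/M$ and $w\le M$ wherever $\eta=\eta_{z,R}\ge0$. Then on $\{\eta>0\}$
\[
t\eta^\beta\ka_{\max}\le C,\qquad\eta^\beta\ka_{\max}\le C\Bigl(1+\sup_{t=0,\ \eta>0}\ka_{\max}\Bigr),
\]
where $\beta,C$ depend on $n,\sigma,M$. On $\{\eta\ge\delta,\ t\ge\delta\}$, $\ka$ lies in a compact subset of $K$ depending only on $f,\sigma,M,\delta$.
\end{proposition}

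\begin{proof}
Scale so that $R=1$. Then $y=1/(uw)\in[1/M,M]$; put $y_0=1/(2M)$. Let $M_0$ be the maximum of $t\eta^\beta\ka_{\max}/(y-y_0)$. At a maximum point apply Lemma \ref{top} to $k=M_0(y-y_0)/(t\eta^\beta)$. Put
\[
B_i=\frac{\eta_i}\eta,\qquad D_i=\frac{y_i}{y-y_0},\qquad A_i=\frac{k_i}k=D_i-\beta B_i.
\]
Then $|B_i|\le C/\eta$ and $|D_i|\le C\ka_i$. Computing $\cP\log k$ from \eqref{evo}, we get
\begin{align*}
0\le{}&-\frac{\cQ}{2M^2}-(\beta-1)\cT+4M^2F-\sigma k+\frac\sigma k+\frac{C\beta}\eta+\frac1t\\
&+\sum f_i(A_i^2+\beta B_i^2-D_i^2)-2\sum_{\ka_i<k}f_iA_i^2.
\end{align*}
Since $F^2\le\cQ\cT$, we can fix $\beta\ge2$ so that the first three terms sum to at most $-\cQ/(4M^2)$. Indices with $\ka_i<k$ contribute nonpositively to the second line, because $\beta B_i^2\le A_i^2+D_i^2$. The other indices share a value $f_i=f_1$. Thus
\[
0\le f_1\Bigl(-\frac{k^2}{4M^2}+\frac{Ck}\eta+\frac C{\eta^2}\Bigr)-\sigma k+\frac\sigma k+\frac C\eta+\frac1t.
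\]
So $\eta k\le C$ or $tk\le2/\sigma$, which proves the first bound. Omitting the factor $t$ proves the second.

On $\{\eta\ge\delta/2,\ t\ge\delta/2\}$ we now have $\ka_{\max}\le C$. Let $\psi=\epsilon(t-\delta/2)(\eta-\delta/2)$, so that $\cP\psi\le C\epsilon$. For small $\epsilon$, wherever $F<\psi$,
\[
\cP F\ge(\sigma-F)(1-F\ka_{\max})\ge\sigma/4>\cP\psi.
\]
Hence $F\ge\psi$. The last claim follows because $f$ vanishes on $\partial K$.
\end{proof}

The equation is then uniformly parabolic and concave. The Evans--Krylov and Schauder estimates give scale invariant interior bounds for all derivatives.

\section{Long time existence}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
At a given point take $z,v,\vartheta$ as in Lemma \ref{grad}(ii), and let $R=(1+\vartheta)v$. Then $\eta_{z,R}\ge\vartheta/2$ at that point, and $d\ge\vartheta v$ on $B_R(z)$. By Lemma \ref{grad}, the hypotheses of Proposition \ref{C2} hold at all times $\ge t_0/2$ with a uniform $M$. This gives \eqref{est}.
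\end{proof}

Without the assumption $u_0\ge cd$, the same argument gives estimates on compact subsets of $\Omega$, uniformly for $t\ge t_0$.

\begin{proposition}\label{comp}
Let $u,\hat u$ be admissible solutions with initial values comparable to $d$. If $u\le\hat u$ at $t=0$, then $u\le\hat u$ for all $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{grad} with $\underline s(0)>0$, both gradients are bounded. Moreover $\log(u/u_0)\to0$ uniformly as $t\to0$, and likewise for $\hat u$. The lower bound follows from $(\log u)_t\ge-\sigma w$. For the upper bound, compare with geodesic balls of a uniform radius about $(x,e^\epsilon u_0(x))$, which shrink by $\varrho'=\sigma-\coth\varrho$.

Fix $T$ and $C>2\sup w$. For small $\epsilon$ set
\[
\lambda^2=1-\epsilon e^{Ct},\qquad u^\lambda(x,t)=\lambda(t)\,u\Bigl(x,\int_0^t\lambda^2\Bigr).
\]
By \eqref{graph}, $w^\lambda F^\lambda\ge\lambda^2wF$, and clearly $w^\lambda\le w$. Therefore
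\[
(\log u^\lambda)_t-w^\lambda(F^\lambda-\sigma)\le\lambda'/\lambda+(1-\lambda^2)w\le-c(1-\lambda^2).
\]
The function $\sup_\Omega\log(u^\lambda/\hat u)$ is negative for small $t$. Suppose it first vanishes at a time in $(0,T]$. Translate and dilate along a maximizing sequence, and pass to a limit using the scale invariant estimates. The supremum is then attained, and the maximum principle contradicts the last inequality. Now let $\epsilon\to0$.
\end{proof}

The proof also applies to sub- and supersolutions obeying the same bounds.

\begin{proof}[Proof of existence and of Theorem \ref{T1}(ii)]
Extend $u_0$ by zero to a large cube, and then periodically. With standard mollifiers $\rho_j$, put
\[
(u_0^j)^2=(1-1/j)\,\rho_j*u_0^2+1/j.
\]
By \eqref{graph} these graphs are strictly convex, so the flow has a short time solution $u^j$ on the torus. Comparison with constants in $x$ gives $\min u_0^j\le e^{-(1-\sigma)t}u^j\le\max u_0^j$, and convexity gives $u^jw^j\le\max u^j$. Proposition \ref{C2} with $R=2\max u^j$ shows that $u^j$ exists for all time.

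Fix $\Omega'\Subset\Omega$ and $0<t_0<T$. Lemma \ref{bar}(a) bounds $u^j$ from below on compact subsets of $\Omega$. For each $\epsilon$, Lemma \ref{bar}(b) applies to all exterior balls of $\Omega$ once $j$ is large. So every limit of tangent hemispheres of the $u^j$ at points of $\Omega'\times[t_0,T]$ has its base in $\Omega$ and satisfies \eqref{room}. Hence Proposition \ref{C2} applies uniformly for large $j$. A subsequence converges in $C^\infty_{\rm loc}(\Omega\times(0,\infty))$ to a solution $u$ with $\ka\in K$.

The functions $(u^j)^2$ are uniformly Lipschitz in $x$ for $t\le T$, and tend to zero on the exterior balls. Thus $u^2\le C(T)d$. Continuity at $t=0$ follows from below by Lemma \ref{bar}(a) for supporting hemispheres of $u_0$, and from above by small geodesic balls. So $u$ is admissible.

Uniqueness in (ii) is Proposition \ref{comp}. In that case $\underline s(0)>0$, so $\vartheta$ and $M$ are uniform down to $t=0$. If $u_0\in C^2(\Omega)$, then $u_0^j\to u_0$ in $C^2_{\rm loc}(\Omega)$. The second bound of Proposition \ref{C2}, applied to $u^j$, gives the last assertion.
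\end{proof}

\section{Convergence to a stationary solution}\label{S6}

Write $\Phi_t$ for the flow on data comparable to $d$.

\begin{proposition}\label{extr}
There are stationary solutions $u_\pm$ such that every admissible solution satisfies
\[
u_-\le\liminf_{t\to\infty}u\le\limsup_{t\to\infty}u\le u_+.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{grad}, all solutions satisfy $u\le C_1d$ for $t\ge1$, with $C_1=C_1(\Omega,\sigma)$. Let $\ol u=\sup\{v\in\cC:v\le C_1d\}\in\cC$. Let $\underline u\in\cC$ be a small multiple of a smooth defining function of $\Omega$, with $\underline u\le d/(2+2s_\sigma)$. For all large $t$ we have $\Phi_t\ol u\le\ol u$ and $\Phi_t\underline u\ge\underline u$.

By comparison, $\limsup_{t\to\infty}\Phi_t\ol u\le\Phi_{t'}\ol u$ for every $t'$. So $\Phi_t\ol u$ converges, and its limit $u_+$ is stationary. In the same way $\Phi_t\underline u\to u_-$. Any limit of time translates of $u$ is a solution for $t\in\R$ lying between $\underline u$ and $\ol u$. Comparison from earlier and earlier times places it between $u_-$ and $u_+$.
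\end{proof}

Let $\Sigma$ be the graph of a stationary solution $u$. Letting $t\to\infty$ in Lemma \ref{grad} shows that $u$ is comparable to $d$ and that $d/u\to s_\sigma$ at $\partial\Omega$. By the scale invariant estimates, blow-ups at $\partial\Omega$ converge smoothly to tilted planes. So $\ka_i\to\sigma$ and $\cQ-\cT\to\sigma^2-1<0$.

Subtracting a compactly supported function from $L$ makes its zeroth order coefficient uniformly negative, and hence makes it invertible on the uniform H\"older spaces of $\Sigma$. Therefore
\begin{equation}\label{fred}
L:C^{2,1/2}\to C^{1/2}\quad\text{is Fredholm of index zero.}
\end{equation}

For $p,q\in\Sigma$ put $D=-\ip{X_p}{X_q}-1$, and define
\[
\mu(p)=\max\Bigl\{1,\ \sup_{q\ne p}\frac{-\ip{N_p}{X_q}}{D}\Bigr\}\ge\ka_{\max}(p).
\]
When $\mu>1$, it is the curvature of the largest ball on the convex side touching $\Sigma$ at $p$. The quotient is at most $\coth(\operatorname{dist}(X_p,X_q)/2)$, and it tends to the normal curvatures as $q\to p$. So $\mu$ is continuous, and it is bounded by \eqref{est}.

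The next lemma is a stationary hyperbolic version of the inequalities of Andrews, Langford and McCoy \cite{ALM}; see also \cite{AHLW}. The gradient term is that of Brendle \cite{Br} and Brendle and Hung \cite{BH}.

\begin{lemma}\label{insc}
If $k$ is smooth, $k\ge\mu$ near $p$, and $k(p)=\mu(p)>1$, then at $p$
\[
F^{ij}\na_{ij}k\ge\sum f_i(k-\ka_i)(k\ka_i-1)+\frac2k\sum f_ik_i^2.
\]
\end{lemma}

\begin{proof}
Let $Z(p,q)=k(p)D+\ip{N_p}{X_q}\ge0$. Suppose first that $k=\ka_{\max}$ at $p$. If $\ka_i=k$, then along the geodesic in direction $e_i$ we have $Z(p,\cdot)=-h_{iii}s^3/6+O(s^4)$. So $k_i=h_{iii}=0$, and Lemma \ref{top} gives the claim.

Otherwise $Z(p,q)=0$ for some $q\ne p$. Put $y_i=\ip{e_i}{X_q}$. The first order conditions are
\[
k_iD=(k-\ka_i)y_i,\qquad N_p-kX_p=N_q-kX_q.
\]
The reflection exchanging $X_p$ and $X_q$ maps $e_i$ to $e_i'=e_i-y_i(X_q-X_p)/D$, an orthonormal frame at $q$. Let $h'$ be the second fundamental form at $q$. In the corresponding normal coordinates,
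\begin{gather*}
Z_{q_iq_i}=k-h'_{ii},\qquad Z_{p_iq_i}=\ka_i-k,\\
Z_{p_ip_i}=D\bigl[k_{ii}-(k-\ka_i)(k\ka_i-1)\bigr]+k-\ka_i-2k_iy_i+\sum_jh_{iij}y_j.
\end{gather*}
Insert these in $\sum f_i(\partial_{p_i}+\partial_{q_i})^2Z\ge0$. The third order terms vanish because $\na F=0$. Concavity gives $\sum f_ih'_{ii}\ge F(h')=\sum f_i\ka_i$. Finally $k_iy_i=Dk_i^2/(k-\ka_i)\ge Dk_i^2/k$.
\end{proof}

\begin{proposition}\label{stab}
If \eqref{W} holds, there is $\psi\in C^{2,1/2}(\Sigma)$ with $L\psi=-1$ and $\inf\psi>0$.
\end{proposition}

\begin{proof}
Let $A(s)=s+b(s-1)^2$. For $W=s/A(s)$ we have
\[
W'(k)=-\frac{b(k^2-1)}{A(k)^2},\qquad W(s)-W(k)=\frac{b(k-s)(ks-1)}{A(s)A(k)}.
\]
Hence, for $0<s\le k$,
\begin{multline}\label{alg}
(s^2-1)(W(s)-W(k))-W'(k)(k-s)(ks-1)\\
=\frac{b(k-s)(ks-1)^2\,[2b(ks+1)+(1-2b)(k+s)]}{A(k)^2A(s)}\ge0.
\end{multline}
Also $W'\le0$ and $(k^2W')'\le0$ for $k\ge1$, because $A(k)/k^2$ decreases. By linearity these inequalities hold for every weight.

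We claim that $LW(\mu)\le0$ in the viscosity sense. For $W\equiv1$ this is \eqref{W}. Otherwise $W'<0$ on $(1,\infty)$. Where $\mu=1$, $W(\mu)$ has a maximum and $\cQ\le\cT$, so the claim holds. Where $\mu>1$, a test function from below has the form $W(k)$ with $k$ as in Lemma \ref{insc}. Then $W''+2W'/k\le0$, \eqref{alg} and \eqref{W} give
\begin{align*}
LW(k)&\le\sum f_i\bigl[W'(k)(k-\ka_i)(k\ka_i-1)+W(k)(\ka_i^2-1)\bigr]\\
&\le\sum f_i(\ka_i^2-1)W(\ka_i)\le0.
\end{align*}

Now let $\phi$ be bounded with $L\phi\ge0$. For small $\epsilon$, both $u^{\epsilon}$ and $u^{-\epsilon}$ are supersolutions near infinity, so $\phi\le Cu^\epsilon$. If $\phi$ were positive somewhere, $\phi/W(\mu)$ would attain a positive maximum. By the strong maximum principle it would be constant, although it tends to zero. So $\phi\le0$. By \eqref{fred}, $L$ is invertible. Put $\psi=-L^{-1}1$. For small $c>0$ we have $L(c-\psi)\ge0$, so $\psi\ge c$.
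\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\tilde u$ be any stationary solution, and put $\Psi=\tilde w\psi$. For the graph of $\tilde ue^{\epsilon\Psi}$ we have $F-\sigma=-\epsilon+O(\epsilon^2)$ uniformly. So for small $\epsilon,c>0$, the functions
\begin{equation}\label{expb}
\tilde u\exp(\pm\epsilon e^{-ct}\Psi)
\end{equation}
are a supersolution and a subsolution.

Identify $u$ with $u^2$. Then $\mathcal X=\{u\in\cC:u_-\le u\le u_+\}$ is a compact convex subset of $C(\ol\Omega)$. By uniqueness and the uniform estimates, $\Phi_t$ is a continuous semiflow on $\mathcal X$. Since $u_+/u_-\to1$ at $\partial\Omega$, the convex set
\[
\mathcal U=\{u\in\mathcal X:|\log(u/\tilde u)|<\epsilon\Psi\}
\]
is open in $\mathcal X$. By \eqref{expb}, $\Phi_t(\ol{\mathcal U})\subset\mathcal U$ for $t>0$, and every orbit in $\ol{\mathcal U}$ tends to $\tilde u$. So there are finitely many stationary solutions, and their sets $\mathcal U$ are disjoint.

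For small $t$, $\Phi_t$ has no fixed point outside these sets, since a limit of such points as $t\to0$ would be stationary. The fixed point index \cite[\S11]{Am} of $\Phi_t$ is $1$ on $\mathcal X$, and $1$ on each $\mathcal U$, by linear homotopy to a constant. By additivity there is just one stationary solution.

Convergence now follows from Proposition \ref{extr} and the local estimates. If $u_0\ge cd$, Lemma \ref{grad}(iii) shows that $\log(u/\tilde u)\to0$ uniformly. Then \eqref{expb} gives the rate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The function
\[
W(s)=\frac{2s\log s}{s^2-1}=\int_0^1\frac{s\,d\tau}{s+\tau(1-\tau)(s-1)^2}
\]
is a weight, for which \eqref{W} reads $\sum f_i\lambda_i\log\lambda_i\le0$. The function $g(\tau)=\log f(\lambda_1^\tau,\dots,\lambda_n^\tau)$ is concave with $g(0)=0$. So $g'(1)\le g(1)=\log\sigma<0$, as required. For the quotients, $\log H_n(e^z)$ is linear and $\log H_l(e^z)$ is convex.
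\end{proof}

\section{An unstable stationary solution}\label{S7}

From now on $n$ and $\sigma$ are as in Theorem \ref{T3}.

\subsection{Cylindrical graphs}
Write $x=(x',x_n)$, $\rho=|x'|$ and $\zeta=x'/\rho\in S^{n-2}$. Consider a graph $u=u(\rho)$, and parametrize its profile by hyperbolic arclength $l$:
\[
\dot\rho=-u\sin\alpha,\qquad\dot u=-u\cos\alpha,\qquad r=\rho/u=\tan\gamma.
\]
The principal curvatures in the directions of $l$, $x_n$ and $\zeta$ are
\[
\ka_1=\dot\alpha+\sin\alpha,\qquad\ka_2=\sin\alpha,\qquad\ka_3=\dots=\ka_n=\sin\alpha+r^{-1}\cos\alpha.
\]
Since $\dot r=r\cos\alpha-\sin\alpha$, we have
\begin{equation}\label{id}
r^2\ka_3^2=1+r^2-\dot r^2,\qquad\ddot r=r(1-\ka_1\ka_3),\qquad\dot\ka_3=(\ka_1-\ka_3)\dot r/r.
\end{equation}
Our $f$ will satisfy $f\ge cH_n^{1/n}$. Then $F=\sigma$ determines $\ka_1$ smoothly from $\ka_2,\ka_3>0$. Moreover $\ka_1\to\infty$ if one of these tends to zero while the other stays bounded. We obtain the planar system
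\[
\dot\gamma=\cos\gamma\sin(\gamma-\alpha),\qquad\dot\alpha=\ka_1-\sin\alpha
\]
on $\mathcal D=\{0<\gamma\le\pi/2,\ 0<\alpha<\gamma+\pi/2\}$.

On the invariant line $\gamma=\pi/2$, $\dot\alpha$ has the sign of $\sigma-\sin\alpha$. There is a sink $P_+$ at $\alpha=\arcsin\sigma$, with eigenvalues $-\ol\sigma,-n\ol\sigma$, where $\ol\sigma=\sqrt{1-\sigma^2}$. There is a source $P_-$ at $\alpha=\pi-\arcsin\sigma$, with the opposite eigenvalues. On the diagonal $\alpha=\gamma<\pi/2$ we have $\dot r=0$, and $\ddot r$ has the sign of $g(\sin\gamma)-\sigma$, where
\[
g(s)=f(s,s,1/s,\dots,1/s).
\]
A point of the diagonal with $\ddot r=0$ is an equilibrium.

Call $\gamma_0$ \emph{good} if the orbit through $(\gamma_0,\gamma_0)$ at $l=0$ tends to $P_\pm$ as $l\to\pm\infty$, and $\dot r$ has the sign of $l$. This is an open condition. A good orbit gives a complete graph over a shell $\{a<|x'|<b\}$, unique up to dilation, with
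\[
T(\gamma_0):=\log\frac ba=\int_\R\sin\alpha\cot\gamma\,dl.
\]
Variations of $(\gamma,\alpha)$ decay exponentially at both ends, so $T$ is smooth.

\begin{lemma}\label{shoot}
There is an $f$ satisfying \eqref{f1}, \eqref{f2} and \eqref{tech}, with $D^2f$ of rank $n-1$ everywhere, for which some good $\gamma_0$ has $T'(\gamma_0)>0$. Moreover $g(\epsilon)<\sigma$ for some $\epsilon\in(\sin\gamma_0,\sigma)$.
\end{lemma}

\begin{proof}
For small $\epsilon$ use the coordinates $(p,q)=(r,\dot r)/\epsilon$. Consider the hexagon with vertices
\[
(0.05,0),\quad(0.5,\pm0.45),\quad(0.6,\pm0.45),\quad(1.04,0).
\]
On each closed side, with $m$ its slope, one checks
\begin{equation}\label{hex}
p-q>0,\qquad p-mq>0,\qquad(m+1)q<2(p-1)^2/p.
\end{equation}
Let $\hat\ka$ be the curvature vector of a profile tangent to that side, that is, with $\dot q=mq$. By \eqref{id}, up to relative errors $O(\epsilon^2)$,
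\[
\hat\ka=\bigl(\epsilon(p-mq),\ \epsilon(p-q),\ (\epsilon p)^{-1},\dots,(\epsilon p)^{-1}\bigr).
\]
Put
\[
\ell(\lambda)=\frac{\lambda_1+\lambda_2}{2\epsilon}+\frac\epsilon{n-2}\sum_{i\ge3}\lambda_i.
\]
As $\epsilon\to0$, $\ell(\hat\ka)$ tends to $p+1/p-(m+1)q/2$. By \eqref{hex} this exceeds some $c_0>2$ on all sides. Let $\ell_j$ run through $H_1$, the permutations of $\sigma\ell/c_0$, and $A\lambda_1,\dots,A\lambda_n$. Fix $\epsilon$ small and then $A$ large. Then $f^0=\min\ell_j$ satisfies $f^0(1,\dots,1)=1$. With $g^0$ formed from $f^0$,
\begin{equation}\label{strict}
f^0(\hat\ka)>\sigma,\qquad g^0(\epsilon)<\sigma,\qquad g^0>\sigma\ \text{ on }[\sin\arctan(1.04\epsilon),1].
\end{equation}
Indeed, at $(s,s,1/s,\dots,1/s)$ with $s\le1$, the least permutation of $\ell$ equals $s/\epsilon+\epsilon/s$. There $H_1\ge1$ if $n\ge4$, and $H_1\ge2\sqrt2/3$ if $n=3$. This is the only use of the restriction on $\sigma$.

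Let $f$ be the normalized multiple of
\[
\Bigl(\sum\ell_j^{-M}\Bigr)^{-1/M}+M^{-1}H_n^{1/n}.
\]
It has the stated structural properties, and for large $M$ it satisfies \eqref{strict}.

On the sides of the hexagon we now have $\ka_1<\hat\ka_1$, that is, $\dot q>m\dot p$. So the forward orbit from $(0.05,0)$ cannot enter the hexagon. Nor can it return to $q=0$ beyond the hexagon, where $\dot q>0$. It stays in a compact subset of $\mathcal D$, since $\dot\alpha$ is large for small $\alpha$. There is no equilibrium ahead of it with $\gamma<\pi/2$. Hence $\gamma\uparrow\pi/2$ and the orbit tends to $P_+$. The backward orbit tends to $P_-$ in the same way, since $\dot\alpha$ is large near $\alpha=\gamma+\pi/2$. So this orbit is good.

Increase $\gamma_0$ up to the first value $\gamma^*$ that is not good. By \eqref{strict}, $\sin\gamma^*\le\epsilon$. All these orbits lie in the compact region bounded by the first one and the segment $P_+P_-$. Suppose $T$ stayed bounded along a sequence $\gamma_0\uparrow\gamma^*$. On the limit orbit $\gamma$ is monotone on each half-line, and by Fatou's lemma it tends to $\pi/2$. So the limit orbit joins $P_-$ to $P_+$. A zero of $\dot r$ at $l\ne0$ would be double, hence an equilibrium, which is impossible. Thus $\gamma^*$ would be good. This contradiction shows that $T\to\infty$, so $T'>0$ somewhere.
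\end{proof}

\subsection{The linearized operator}
Let $\Sigma_*$ be the graph given by Lemma \ref{shoot}, scaled so that $\rho^2+u^2=1$ at $l=0$. Its metric is $dl^2+u^{-2}dx_n^2+r^2d\zeta^2$. On $\phi(l)e^{i\xi x_n}$ times a spherical harmonic of degree $j$, the operator $L$ acts as
\begin{align*}
L_{\xi,j}\phi={}&f_1\ddot\phi+\bigl(f_2\cos\alpha+(n-2)f_3\dot r/r\bigr)\dot\phi\\
&+\bigl(\cQ-\cT-\xi^2f_2u^2-j(j+n-3)f_3r^{-2}\bigr)\phi.
\end{align*}
The coefficients converge exponentially at both ends. At each end a nonzero solution behaves like $e^{\ol\sigma|l|}$ or $e^{-n\ol\sigma|l|}$. The operators are symmetric for a weight $\varpi(l)$ comparable to $e^{(n-1)\ol\sigma|l|}$.

By \eqref{id} and $\dot F=0$, wherever $\dot\alpha=0$ we have
\begin{equation}\label{infl}
f_1\ddot\alpha=f_1\dot\ka_1=(n-2)f_3\,\dot r\cos\alpha/r^2.
\end{equation}

\begin{lemma}\label{ker}
There is $\xi_*>0$ for which $L_{\xi_*,0}$ has a positive bounded null function $\varphi$. The operator $L_{\xi,j}$ has no nonzero bounded null function if $j\ge1$, or $\xi=0$, or $|\xi|>\xi_*$.
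\end{lemma}

\begin{proof}
Let $j=0$. Varying $\gamma_0$ and the scale gives null functions of $L_{0,0}$:
\[
\phi=(\delta u\sin\alpha-\delta\rho\cos\alpha)/u.
\]
Here $u\phi$ tends to $-\ol\sigma\,\delta a$ and $\ol\sigma\,\delta b$ at the two ends, and $\phi(0)$ has the sign of $-\delta\gamma_0$. Since $T'>0$, the pair $(\delta a,\delta b)$ is arbitrary. So every nonzero null function is unbounded. Taking $\delta a<0<\delta b$ gives one with two zeros.

Let $\phi_\xi$ be the null function of $L_{\xi,0}$ that is bounded and positive near $-\infty$, normalized continuously in $\xi$. By Sturm's separation theorem it has a zero when $\xi=0$. It has none for large $\xi$, when the zeroth order coefficient is negative. Let $\xi_*>0$ be the supremum of the open set of $\xi$ for which it has a zero. Then $\varphi=\phi_{\xi_*}>0$. If $\varphi$ were unbounded, we would have $\dot\varphi>0$ at a point beyond which the zeroth order coefficient is negative. Then $\phi_\xi>0$ for all nearby $\xi$, a contradiction. For $\xi>\xi_*$, a bounded null function $\varphi v$ satisfies
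\[
\int\varpi\varphi^2\bigl(f_1\dot v^2+(\xi^2-\xi_*^2)f_2u^2v^2\bigr)\,dl=0,
\]
so $v=0$.

For $j\ge1$ it suffices to find a $C^{1,1}$ supersolution of $L_{0,1}$ with positive infimum. Where $\alpha=\pi/2$ we have $\ka_2=\ka_3=1$, so $\dot\alpha<0$. With \eqref{infl}, this shows that every critical point of $\sin\alpha$ on $l<0$ is a strict local maximum. There is thus only one, and it has $\alpha=\pi/2$. So $\dot\alpha<0$ and $\ka_1<\ka_2\le1$ on $l\le0$. There, by \eqref{id},
\[
L_{0,1}1=f_1(\ka_1^2-1)+f_2(\ka_2^2-1)-(n-2)f_3\dot r^2/r^2<0.
\]
On $l\ge0$ write $\rho^2+u^2=e^{-2s}$; then $\dot s=\cos\gamma\cos(\gamma-\alpha)>0$. Put
\[
J=\frac d{dl}\,\frac{1-\rho^2-u^2}{2u}=\cosh s\cos(\gamma-\alpha)+\sinh s\tan\gamma\sin(\gamma-\alpha).
\]
Then $J(0)=1$, $\dot J(0)=0$ and $\inf J>0$. Consider the boost in the plane of the Minkowski coordinates $(1+|x|^2+u^2)/(2u)$ and $x_1/u$. Its normal component is $\pm\zeta_1(J+x_n^2\cos\alpha/(2u))$, and $L$ annihilates this. Hence $L_{0,1}J=-f_2u\cos\alpha<0$ on $l\geq0$. Extending $J$ by $1$ gives the supersolution.
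\end{proof}

\begin{lemma}\label{umb}
There is $l_0>0$ at which
\[
\ka_1=\ka_2=:k_0<1<\ka_3,\qquad\dot\ka_2=0<\dot\ka_1,\qquad(u\varphi)\dot{}<0.
\]
For $l\ne l_0$, $\ka(l)$ is not a permutation of $\ka(l_0)$.
\end{lemma}

\begin{proof}
We have $\dot\alpha(0)<0$ and $\alpha(0)<\alpha(+\infty)$. Let $l_0$ minimize $\alpha$ on $l\ge0$. There $\ka_1=\ka_2<\epsilon$ and $\dot\ka_2=0$. Then $g(\epsilon)<\sigma$ forces $\ka_3>1/\epsilon$, and \eqref{infl} gives $\dot\ka_1>0$.

Dilations show that $L_{0,0}\dot r=0$. So on $(0,\infty)$ every critical point of $\varphi/\dot r$ is a strict minimum. As this positive function tends to zero, its derivative is negative. Also $(u\dot r)\dot{}=-\rho\ka_3\dot\alpha$ vanishes at $l_0$. Hence $(u\varphi)\dot{}<0$ there.

Suppose $\ka(l)$ is a permutation of $\ka(l_0)$. Then $\ka_2(l)=k_0$, since $\ka_2\le1$. So $\ka_3-\ka_2=\cos\alpha/r\ne0$, and $\ka_3(l)=\ka_3(l_0)$. These two values determine $(\gamma,\alpha)$, so $l=l_0$.
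\end{proof}

\section{Rotating solutions}\label{S8}

\subsection{Twisting and bending}
For small $\varepsilon$ consider the metric
\[
g_\varepsilon=x_{n+1}^{-2}\Bigl(|dx'|^2+dx_{n+1}^2+\bigl(1-\varepsilon(|x'|^2+x_{n+1}^2)\bigr)^2dx_n^2\Bigr).
\]
For $\varepsilon=0$ it is the half-space metric. For $\varepsilon=R^{-2}$ it equals $g_{\HH^n}+\eta_{0,R}^2(2\,dx_n/R)^2$. On $\{\eta_{0,R}>0\}$, with $x_n$ taken modulo $\pi R$, this is $\HH^{n+1}$ in cylindrical coordinates about a totally geodesic $\HH^{n-1}$.

Let $u_*$ be the height function of $\Sigma_*$, and $w_*=1/\sin\alpha$. Let $\mathcal R_\theta$ be the rotation of the $(x_1,x_2)$-plane by $\theta$. Let $\Xi(\rho)$ be a smooth function with values in that plane, constant near $a$ and near $b$. To a small function $v$ on $\mathcal M=\{a<|x'|<b\}\times\R/2\pi\mathbb Z$ we associate the hypersurface
\begin{equation}\label{param}
(x',\theta)\longmapsto\bigl(\mathcal R_\theta(x'+\delta\,\Xi(|x'|)),\ \theta/\xi,\ u_*e^{w_*v}\bigr),\qquad\theta\in\R,
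\end{equation}
in the metric $g_\varepsilon$. From now on $\zeta=x'/|x'|$ refers to the coordinates on $\mathcal M$. Translation in $\theta$ acts by ambient isometries.

The MGCF becomes $v_t=\cG(v)$ with $\cG=(w/w_*)(F-\sigma)$, where $1/w$ is the normal component of $x_{n+1}\partial_{n+1}$. We use the uniform H\"older norms of the induced metric at $v=0$, $(\delta,\xi,\varepsilon)=(0,\xi_*,0)$. In these coordinates the ambient metrics are $x_{n+1}^{-2}$ times metrics that are smooth up to $x_{n+1}=0$ and smooth in the parameters. So $\cG:C^{2,1/2}\to C^{1/2}$ is smooth in $v$ and the parameters near this point. It commutes with translation in $\theta$, and its derivative in $v$ at this point is $L$.

As in \eqref{fred}, $L$ has index zero on each Fourier mode in $\theta$. By Lemma \ref{ker} its kernel is spanned by $\varphi e^{\pm i\theta}$. The implicit function theorem therefore gives a stationary solution $\ol v(\delta,\xi,\varepsilon)$ independent of $\theta$.

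On the mode $e^{i\theta}$, the integrable density $\varpi\varphi e^{-i\theta}\,dl\,d\zeta\,d\theta$ annihilates the range of $L$, but not its kernel. So $0$ is an algebraically simple eigenvalue. It continues to a smooth eigenvalue $\Lambda(\delta,\xi,\varepsilon)$ of $\cG'(\ol v)$, with eigenfunction $\phi$ and dual functional $\Pi$, $\Pi\phi=1$. At $(0,\xi_*,0)$,
\begin{equation}\label{trans}
\partial_\xi\Lambda=-2\xi_*\int\varpi f_2u_*^2\varphi^2\,dl\Big/\int\varpi\varphi^2\,dl<0.
\end{equation}

\subsection{An imaginary eigenvalue}

\begin{proposition}\label{imag}
For a suitable $\Xi$, there are arbitrarily small changes of $\delta$, $\xi$ and $f$, preserving \eqref{f1}, \eqref{f2} and \eqref{tech}, after which $\Lambda=i\omega_0$ at $\varepsilon=0$ with $\omega_0\in\R\setminus\{0\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $\Xi$.} The normal variation of the stationary solutions in $\delta$, at $\delta=0$, is $\chi=\chi_1(l)\zeta_1+\chi_2(l)\zeta_2$. Here $L_{\xi_*,1}\chi_k=0$, and $u_*\chi_k+\Xi_k\cos\alpha\to0$ at both ends. By Lemma \ref{ker} the end values of $\Xi_k$ parametrize all solutions of this equation. So we may prescribe the Cauchy data of $\chi_1,\chi_2$ at $l_0$.

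On $\Sigma_*$, in the directions of $l$ and $x_n$,
\begin{equation}\label{Sform}
S_{12}[\chi]=\partial_l\partial_{x_n}(u_*\chi),\qquad S_{22}[\chi]=u_*^2\partial_{x_n}^2\chi+u_*^{-1}\cos\alpha\,\partial_l(u_*\chi).
\end{equation}
Also $\partial_{x_n}\zeta_1=\xi_*\zeta_2$ and $\partial_{x_n}\zeta_2=-\xi_*\zeta_1$. We can therefore choose first the derivatives of $u_*\chi_k$ and then their values so that
\[
S_{12}[\chi]=S_{22}[\chi]=\zeta_1\quad\text{at }l=l_0.
\]

By \eqref{trans} there is $\xi(\delta)=\xi_*+O(\delta)$ with $\Re\Lambda=0$. Let $\Sigma_\delta$ be the corresponding stationary solution. Near $l_0$ the two smallest principal curvatures are separated from the others. Let $\mathsf h$ be the shape operator on their plane, in a smooth orthonormal frame which on $\Sigma_*$ points along $l$ and $x_n$. On $\Sigma_*$ at $l_0$, $\mathsf h=k_0I$ and $\dot\ka_2=0$. So there, to first order, rotating the frame has no effect and tangential motion affects only $\mathsf h_{11}$. Hence on $\Sigma_\delta$, for $|l-l_0|=O(\delta)$,
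\begin{equation}\label{block}
\mathsf h=k_0I+\delta\begin{pmatrix}\zeta_1+2y&\zeta_1\\ \zeta_1&\zeta_1\end{pmatrix}+O(\delta^2),\qquad y=\frac{\dot\ka_1(l_0)(l-l_0)}{2\delta}+y_0(\zeta),
\end{equation}
with $y_0$ smooth.

\emph{Step 2: the change of $f$.} Let $E$ be smooth, nonincreasing and compactly supported on $[0,\infty)$, with $E(0)=1$. On $\{f=\sigma\}$ near $\ka(l_0)$ put
\[
e(\lambda)=\frac{\lambda_1+\lambda_2-2k_0}{2\delta}\,E\Bigl(\frac{(\lambda_1-\lambda_2)^2}{4\delta^2}\Bigr).
\]
Multiply by a cutoff that is independent of $\delta$, has small support, equals $1$ near $\ka(l_0)$, and is invariant under the permutations fixing $\ka(l_0)$. Extend by symmetry and homogeneity. Since $D^2f$ has rank $n-1$, the function $f+\tau e$ satisfies the structure conditions for $|\tau|$ small depending on $\delta$. We treat $\tau$ as a further parameter.

Put $\mathcal E=\partial_\tau\cG=(w/w_*)e(\ka)$. By Lemma \ref{umb} and \eqref{block}, on $\Sigma_\delta$ both $\mathcal E$ and its linearization $\mathcal E'$ are supported in $|l-l_0|\le C\delta$, and $|\mathcal E|\le C$. At $\tau=0$,
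\[
\partial_\tau\Lambda=\Pi\bigl(\mathcal E'\phi\bigr)+\Pi\bigl(\cG''[\ol v_\tau,\phi]\bigr),\qquad\cG'\ol v_\tau=-\mathcal E.
\]

\emph{Step 3: the limit $\delta\downarrow0$.} The functionals $\Pi$ are uniformly bounded on $C^{1/2}$. As distributions they solve the adjoint elliptic equation. So on compact sets they have smooth densities, which converge uniformly to a positive multiple of $\varpi\varphi e^{-i\theta}$.

We have $\mathcal E\to0$ in every $L^p$, $p<\infty$. Solve $\cG'v_1=-\mathcal E$ with zero boundary values on a fixed thin collar of $\{l=l_0\}$, and multiply $v_1$ by a fixed cutoff equal to $1$ near $l_0$. Then $v_1\to0$ in $W^{2,p}$ and $\cG'(\ol v_\tau-v_1)\to0$ in $C^{1/2}$. So $\ol v_\tau-v_1\to0$ in $C^{2,1/2}$. It follows that $\Pi(\cG''[\ol v_\tau,\phi])\to0$.

In the other term, the coefficients of $\mathcal E'$ are $O(1/\delta)$ on a set of measure $O(\delta)$, so the term is bounded. To find the limit of its imaginary part, we may replace the variation of $\mathsf h$ in the direction $\phi$ by its value on $\Sigma_*$ at $l_0$. The variation of $F$ tends to zero and does not contribute. By \eqref{Sform}, the variation of $\mathsf h$ is $e^{i\theta}$ times a symmetric matrix with real diagonal and off-diagonal entry $i\xi_*(u_*\varphi)\dot{}\,(l_0)$. By \eqref{block},
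\[
\delta\,\frac{\partial e}{\partial\mathsf h_{12}}\longrightarrow2\zeta_1(y+\zeta_1)E'(y^2+\zeta_1^2).
\]
Change variables from $l$ to $y$, and drop the term odd in $y$. For some $c>0$ we obtain
\[
\lim_{\delta\downarrow0}\Im\partial_\tau\Lambda=c\,(u_*\varphi)\dot{}\,(l_0)\int_{S^{n-2}}\int_\R\zeta_1^2E'(y^2+\zeta_1^2)\,dy\,d\zeta.
\]
This is nonzero by Lemma \ref{umb}.

Now solve $\Re\Lambda=0$ for $\xi$ as a function of $\tau$. Along this curve,
\[
\frac d{d\tau}\Im\Lambda=\Im\partial_\tau\Lambda-\Re\partial_\tau\Lambda\,\frac{\Im\partial_\xi\Lambda}{\Re\partial_\xi\Lambda}.
\]
At $\tau=0$ the last term tends to zero with $\delta$, by \eqref{trans}. So for any small $\delta>0$ the derivative is nonzero, and $\Im\Lambda\ne0$ for some arbitrarily small $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We follow the scheme of Crandall and Rabinowitz \cite{CR}. Since $\partial_\theta$ has unbounded length, we use the Banach space
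\[
\mathcal Y=\{v\in C^{2,1/2}(\mathcal M):v_\theta\in C^{1/2}\}.
\]

\emph{Step 1: there are no resonances.} Choose a compactly supported $V(l)$ so that $L-V$ has zeroth order coefficient at most $-c<0$. Let $\omega\ne0$ and $\psi\in C^{1/2}$. The equation
\[
U_t=(L-V)U-\psi(x',\theta+\omega t),\qquad t\in\R,
\]
has a unique bounded solution, and $|U|\le\sup|\psi|/c$. By uniqueness $U=v(x',\theta+\omega t)$. The interior parabolic Schauder estimate of \cite{B} (see also \cite{KP}) bounds the spatial $C^{2,1/2}$ norm of $U$ by $\sup|U|$ and the supremum in time of the spatial $C^{1/2}$ norm of the source. It needs no H\"older regularity in time. So $L-V-\omega\partial_\theta:\mathcal Y\to C^{1/2}$ is invertible. Therefore $L-\omega\partial_\theta$ has index zero, and, uniformly in $\omega$,
\[
\|v\|_{2,1/2}\le C\bigl(\|(L-\omega\partial_\theta)v\|_{1/2}+\|Vv\|_{1/2}\bigr).
\]

On functions without the modes $e^{\pm i\theta}$, the last term can be dropped for small $|\omega|$. Otherwise a local limit as $\omega\to0$ would be a nonzero bounded null function of $L$ without those modes. The resulting estimate survives perturbations of $L$ that are small from $C^{2,1/2}$ to $C^{1/2}$. Take the changes in Proposition \ref{imag} small enough, and fix $\delta$ and the new $f$. Then $\cG'(\ol v)-\omega_0\partial_\theta$ is invertible on those functions. On the mode $e^{i\theta}$ the eigenvalue $i\omega_0$ is simple. Extend $\Pi$ by zero to the other modes. On real functions, $\cG'(\ol v)-\omega_0\partial_\theta$ then maps $\mathcal Y\cap\ker\Pi$ isomorphically onto $\ker\Pi$.

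\emph{Step 2: bifurcation.} Keep $\phi$ and $\Pi$ fixed, and put
\[
v=\ol v(\xi,\varepsilon)+A(\Re\phi+v'),\qquad v'\in\mathcal Y\cap\ker\Pi.
\]
The map $A^{-1}(\cG(v)-\omega v_\theta)$ extends smoothly to $A=0$. It vanishes when $A=\varepsilon=0$, $v'=0$, $\omega=\omega_0$ and $\xi$ is as in Proposition \ref{imag}. Applying $\Pi$ to its derivatives in $\xi$ and $\omega$ gives $\frac12\partial_\xi\Lambda$ and $-\frac i2$. These are independent over $\R$, by \eqref{trans}. So its derivative in $(v',\xi,\omega)$ is an isomorphism.

For all small $(A,\varepsilon)$, the implicit function theorem gives a solution of $\cG(v)=\omega v_\theta$ with $\omega\ne0$. Fix $A\ne0$. Then $v_\theta\not\equiv0$, and $v(x',\theta+\omega t)$ is a nonstationary periodic solution of the MGCF. It is smooth by elliptic regularity, and its principal curvatures lie in a compact subset of $K$.

\emph{Step 3: closing the ring.} The function $\xi(\varepsilon)/(2\sqrt\varepsilon)$ is continuous and tends to infinity as $\varepsilon\downarrow0$. Choose a small $\varepsilon=R^{-2}$ for which it is an integer. Then $\pi R$ is a multiple of the period $2\pi/\xi$. So \eqref{param} closes up to a complete, properly embedded hypersurface of $\HH^{n+1}$, and translation in $\theta$ becomes a group of rotations.

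The region under the graph has as ideal boundary the closure of a smooth domain $\Omega\cong(a,b)\times S^{n-2}\times S^1$, invariant under these rotations. The other side is connected and has locally convex boundary, so it is convex. Choose a half-space model whose point at infinity lies outside $\ol\Omega$. Then $\Omega$ is bounded, and the moving hypersurfaces are vertical graphs over it. They form a periodic admissible solution of \eqref{flow} that is not stationary. By periodicity, Lemma \ref{grad} gives $cd\le u\le d/c$, and Theorem \ref{T1}(i) gives \eqref{est} for all $t$. \qed

\begin{thebibliography}{AHLW}

\bibitem[Am]{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, \emph{SIAM Rev.} \textbf{18} (1976), 620--709.

\bibitem[A]{A} B. Andrews, Contraction of convex hypersurfaces in Euclidean space, \emph{Calc. Var. PDE} \textbf{2} (1994), 151--171.

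\bibitem[AHLW]{AHLW} B. Andrews, X. Han, H. Li and Y. Wei, Non-collapsing for hypersurface flows in the sphere and hyperbolic space, arXiv:1206.6240.

\bibitem[ALM]{ALM} B. Andrews, M. Langford and J. McCoy, Non-collapsing in fully nonlinear curvature flows, arXiv:1109.2200.

\bibitem[B]{B} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, \emph{Israel J. Math.} \textbf{7} (1969), 254--262.

\bibitem[Br]{Br} S. Brendle, A sharp bound for the inscribed radius under mean curvature flow, \emph{Invent. Math.} \textbf{202} (2015), 217--237.

\bibitem[BH]{BH} S. Brendle and P.-K. Hung, A sharp inscribed radius estimate for fully nonlinear flows, arXiv:1603.05295.

\bibitem[CR]{CR} M. Crandall and P. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, \emph{Arch. Rational Mech. Anal.} \textbf{67} (1977), 53--72.

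\bibitem[G]{G} C. Gerhardt, Closed Weingarten hypersurfaces in Riemannian manifolds, \emph{J. Differential Geom.} \textbf{43} (1996), 612--641.

\bibitem[GS]{GS} B. Guan and J. Spruck, Hypersurfaces of constant curvature in hyperbolic space, arXiv:1010.4008.

\bibitem[GSS]{GSS} B. Guan, J. Spruck and M. Szapiel, Hypersurfaces of constant curvature in hyperbolic space I, \emph{J. Geom. Anal.} \textbf{19} (2009), 772--795.

\bibitem[GSX]{GSX} B. Guan, J. Spruck and L. Xiao, Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space, \emph{J. Differential Geom.} \textbf{96} (2014), 201--222.

\bibitem[KP]{KP} N. V. Krylov and E. Priola, Elliptic and parabolic second-order PDEs with growing coefficients, arXiv:0806.3100.

\bibitem[LX]{LX} L. Lin and L. Xiao, Modified mean curvature flow of star-shaped hypersurfaces in hyperbolic space, arXiv:1010.2091.

\bibitem[SUW]{SUW} W. Sheng, J. Urbas and X.-J. Wang, Interior curvature bounds for a class of curvature equations, \emph{Duke Math. J.} \textbf{123} (2004), 235--264.

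\bibitem[X1]{X1} L. Xiao, Curvature flow of complete convex hypersurfaces in hyperbolic space, arXiv:1106.4541.

\bibitem[X2]{X2} L. Xiao, Curvature flow of complete hypersurfaces in hyperbolic space, arXiv:1110.3000.

\end{thebibliography}

\end{document}
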